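# Rational Logarithmic Conformal Field Theories from Orbifolds of Triplet Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaberdiel and Kausch found that the irreducible representations of the triplet algebra at $c=-2$ lie in a finite set of indecomposable representations that closes under fusion. We prove this for every $C_2$-cofinite theory obtained from triplet algebras, symplectic fermions and rational theories by any sequence of tensor products and finite orbifolds. For permutation orbifolds of an arbitrary strongly finite theory we give a necessary and sufficient condition, which involves one further representation of the original algebra.

**1. Introduction.**

A logarithmic conformal field theory may have finitely many irreducible representations and yet infinitely many indecomposable ones, so repeated fusion could keep producing new representations. We call a chiral algebra *fusion rational* if some finite set of indecomposable representations contains all the irreducibles and closes under fusion. Gaberdiel and Kausch [1] discovered this property for the triplet algebra $\mathcal W(2)$ and conjectured it for all $\mathcal W(p)$.

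Their conjecture was proved by Tsuchiya and Wood [2] (see also [3]). The property can also be read off from the fusion rules of the cyclic orbifolds of $\mathcal W(p)$ [4], and of the even part $\mathcal S_d$ of $d$ pairs of symplectic fermions [5, 6]. Its categorical analogue holds for the subregular categories of type $G_2$ [7]. In all these cases a product of two irreducibles is a sum of irreducibles and projectives. That pattern fails for permutation orbifolds, but we shall show that finiteness survives.

We call a vertex operator algebra *strongly finite* if it is simple, self-contragredient, $C_2$-cofinite and of CFT type, and *strongly rational* if in addition its representations are completely reducible. An *orbifold* is the fixed point algebra $V^G$ of a finite group of automorphisms. We always require it to be $C_2$-cofinite, which is automatic for solvable $G$ [8].

**Theorem 1.** *Every vertex operator algebra obtained from the algebras $\mathcal W(p)$, the algebras $\mathcal S_d$ and strongly rational algebras by finitely many tensor products and orbifolds, in any order, is fusion rational.*

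Following the usage of modular representation theory [9], call a representation *algebraic* if its fusion powers contain only finitely many indecomposable summands up to isomorphism. Let $L=\int^X X^*\otimes X$ be Lyubashenko's coend, the representation associated with a handle. We write $\otimes$ for fusion and $\boxtimes$ for the tensor product of theories.

**Theorem 2.** *Let $V$ be strongly finite and let $G\subset S_n$ be non-trivial. The orbifold $(V^{\boxtimes n})^G$ is fusion rational if and only if $V$ is fusion rational and $L$ is algebraic.*

Permutation-twisted representations were constructed in [10]. Their fusion in rational theories is known to be governed by branched coverings, and hence by handles [11, 12]. We need only a small part of this picture, which we derive without semisimplicity. The key step is to write a cycle as a product of two involutions, whose twist fields are self-conjugate up to simple currents. For $\mathcal W(p)$ we then show that $L$ is a sum of irreducibles and projectives; compare Ostrik's study of the adjoint representation of the small quantum group at odd roots of unity [13].

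**2. Twisted representations and their fusion.**

We use the following results. Let $V$ be strongly finite, and let $\mathcal C=\operatorname{Rep}V$ be its category of grading-restricted generalised modules.

(A) $\mathcal C$ is a possibly non-semisimple modular tensor category [14, Theorem 4.5]. In particular its Drinfeld centre is $\mathcal C\boxtimes\mathcal C^{\rm rev}$ [15].

(B) $\operatorname{Rep}(V\boxtimes V')\cong\operatorname{Rep}V\boxtimes\operatorname{Rep}V'$ as braided tensor categories [6].

(C) For an orbifold $V^G$, the twisted representations form a braided $G$-crossed category $\mathcal D(V,G)=\bigoplus_g\mathcal C_g$ with $\mathcal C_1=\mathcal C$. Its equivariantisation is $\operatorname{Rep}V^G$ [16]. For $H\subset G$, the category $\mathcal D(V,H)$ is the tensor subcategory $\bigoplus_{h\in H}\mathcal C_h$ [17].

Applying (A) to $V^G$ shows that $\mathcal D(V,G)$ is a finite tensor category with every $\mathcal C_g\ne0$. Standard facts about such categories and their Frobenius–Perron dimensions are taken from [18].

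By (C), whether a $g$-twisted representation is algebraic does not depend on the ambient group. We may therefore enlarge $\langle g\rangle$ to any convenient solvable group. By (B), a non-zero product $M\boxtimes M'$ is algebraic exactly when both factors are.

**Lemma 3.** *In $\mathcal D(V,G)$, projective and invertible objects are algebraic. So are summands, duals, direct sums and fusion products of algebraic objects.*

*Proof.* Only sums and products need an argument. Let $X_1,\dots,X_r$ be a $G$-stable set of indecomposable algebraic objects, and consider a fusion product of these as a word. The crossed braiding gives $X\otimes Y\cong g(Y)\otimes X$ for $X\in\mathcal C_g$, so any letter can be moved to the right without being changed.

Among the words obtainable by such moves, choose one ending in the largest number of letters $X_r$. Then no word obtainable from the remaining prefix contains $X_r$. Repeating the argument on the prefix, we reach $X_1^{\otimes n_1}\otimes\dots\otimes X_r^{\otimes n_r}$. These products have finitely many indecomposable summands altogether. ∎

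**Lemma 4.** *$V^G$ is fusion rational if and only if, for every $g\in G$, all irreducible $g$-twisted representations of $V$ are algebraic.*

*Proof.* Let $F:\operatorname{Rep}V^G\to\mathcal D(V,G)$ be the forgetful tensor functor of the equivariantisation, and $I$ its adjoint. Every $M$ is a summand of $IF(M)$, so $M$ is algebraic if and only if $F(M)$ is. Take $M$ to be the sum of all irreducibles. By Clifford theory $F(M)$ is semisimple and contains every irreducible twisted representation. Now apply Lemma 3. ∎

For an untwisted $Y$ and $M\in\mathcal C_g$, the double braiding is a natural isomorphism
$$
Y\otimes M\;\cong\; g(Y)\otimes M, \tag{1}
$$
which is the identity for $Y=\mathbf 1$.

**3. Automorphisms that permute tensor factors.**

Let $\sigma$ be the cyclic permutation of $V^{\boxtimes m}$. For $X\in\mathcal C$, write $X_j$ for $X$ placed in the $j$-th factor, with the vacuum elsewhere. By (1), $X_j\otimes M\cong X_1\otimes M$ naturally for every $\sigma$-twisted $M$.

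**3a. The twist field:**

**Lemma 5.** *There is a $\sigma$-twisted representation $T_m$ such that $X\mapsto X_1\otimes T_m$ is an equivalence from $\mathcal C$ onto the $\sigma$-twisted sector. It satisfies*
$$
\operatorname{FPdim}(T_m)^2=\operatorname{FPdim}(\mathcal C)^{m-1}. \tag{2}
$$
*Every $\sigma$-twisted representation of this dimension is $J_1\otimes T_m$ with $J$ invertible.*

*Proof.* Regard the sector $\mathcal M$ as a module category over the first copy of $\mathcal C$. It is indecomposable over $\mathcal C^{\boxtimes m}$, and hence over $\mathcal C$, since all factors act alike.

It is also exact. Indeed, let $P$ be projective and let $Q$ be the projective cover of $\mathbf 1$. Then $P$ is a summand of $P\otimes Q^{\otimes(m-1)}$, so $P_1\otimes M$ is a summand of the projective object $(P\boxtimes Q\boxtimes\dots\boxtimes Q)\otimes M$. Consequently the category $\mathcal E$ of module endofunctors of $\mathcal M$ is a finite tensor category with $\operatorname{FPdim}\mathcal E=\operatorname{FPdim}\mathcal C$.

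For an untwisted $Y$, let $\alpha^\pm(Y)\in\mathcal E$ be the functor $Y\otimes-$, with module structure given by the braiding or its inverse. By the hexagon identities, (1) is an isomorphism $\alpha^+(Y)\cong\alpha^-(\sigma Y)$. It becomes monoidal in $Y$ after composition with the ribbon twist $\theta_Y$. This is because the monodromy of $Y\otimes Y'$ around $M$ differs from the composite of the two separate monodromies by the monodromy of $Y$ with $Y'$, which the balancing identity cancels.

For $j\neq1$ we have $\alpha^+(X_j)=\alpha^-(X_j)$, since different factors centralise each other. Going once round the cycle gives $\alpha^+(X_1)\cong\alpha^-(X_1)$. Thus $\alpha^+\cong\alpha^-$ as tensor functors $\mathcal C\to\mathcal E$.

The canonical functor from the centre of $\mathcal C$ to $\mathcal E$ is surjective, and by (A) it sends $X\boxtimes X'$ to $\alpha^+(X)\alpha^-(X')$. Hence $\alpha^+$ is surjective, and it is an equivalence because the dimensions agree. So $\mathcal M$ is an invertible module category.

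Davydov and Nikshych [19] proved that an invertible module category over a factorisable finite braided tensor category is determined by the autoequivalence $(\alpha^+)^{-1}\alpha^-$. Therefore $\mathcal M\cong\mathcal C$ as module categories. Let $T_m$ correspond to $\mathbf 1$.

The sum $\sum_M\operatorname{FPdim}(M)\operatorname{FPdim}(P(M))$, over the irreducibles of a sector and their projective covers, is the same for all sectors. Hence $\operatorname{FPdim}(\mathcal C)\operatorname{FPdim}(T_m)^2=\operatorname{FPdim}(\mathcal C)^m$, which is (2). The last claim holds because objects of dimension one are invertible. ∎

**3b. The handle:**

Define $R\in\mathcal C\boxtimes\mathcal C$ by $\operatorname{Hom}(X\boxtimes Y,R)=\operatorname{Hom}(X\otimes Y,\mathbf 1)$. Then $R=\int^X X^*\boxtimes X$, and fusing its two factors gives $L$. Write $R_{ij}$ for $R$ placed in the factors $i,j$. Since all factors act alike and fusion is exact,
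$$
R_{ij}\otimes M\cong L_1\otimes M\qquad\text{for every $\sigma$-twisted }M. \tag{3}
$$

**Lemma 6.** *For $m\ge2$, the twist field $T_m$ is algebraic if and only if $L$ is.*

*Proof.* First let $m=2$ and $T=T_2$. By Lemma 5,
$$
\operatorname{Hom}(X\boxtimes Y,T\otimes T^*)=\operatorname{Hom}((X\otimes Y)_1\otimes T,T)=\operatorname{Hom}(X\otimes Y,\mathbf 1),
$$
so $T\otimes T^*\cong R$. The dual $T^*$ lies in the same sector and has the same dimension. Hence $T\cong J_1\otimes T^*$ with $J$ invertible, and (3) gives
$$
T\otimes T\cong J_2\otimes R,\qquad T^{\otimes(2k+1)}\cong\big((J\otimes L)^{\otimes k}\big)_1\otimes T. \tag{4}
$$
As $J$ has finite order, the odd powers of $T$ have finitely many indecomposable summands exactly when $L$ is algebraic. The even powers are obtained from them by one further fusion with $T$.

For general $m$, label the factors by $\mathbb Z/m$. Then $\sigma=ss'$ with $s(i)=1-i$ and $s'(i)=-i$. These involutions generate a dihedral group, which is solvable, and together they consist of exactly $m-1$ transpositions.

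Let $T_s$ be the external product of one copy of $T_2$ for each transposition in $s$ and the vacuum for each fixed point. Define $T_{s'}$ likewise. By (2), the $\sigma$-twisted representation $T_s\otimes T_{s'}$ has the same dimension as $T_m$. By Lemma 5 we may therefore take
$$
T_m=T_s\otimes T_{s'}.
$$
If $L$ is algebraic, then so are $T_s$ and $T_{s'}$, and Lemma 3 shows that $T_m$ is algebraic.

Conversely,
$$
T_m\otimes T_m^*\cong s(T_{s'}\otimes T_{s'}^*)\otimes T_s\otimes T_s^*
$$
is a product of $m-1$ objects $R_{ij}$. By (3),
$$
(T_m\otimes T_m^*)^{\otimes k}\otimes T_m\cong\big(L^{\otimes k(m-1)}\big)_1\otimes T_m .
$$
If $T_m$ is algebraic, Lemmas 3 and 5 show that $L^{\otimes(m-1)}$ is algebraic, and hence so is $L$. ∎

**3c. Cycles with holonomy:**

Let $g$ have finite order and permute $m$ tensor factors cyclically. Identify the factors by means of the powers of $g$. Then $g=a_1\sigma$, where $a=g^m|_V$ acts on the first factor. We work in the solvable group $\langle a\rangle\wr\langle\sigma\rangle$.

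**Lemma 7.** *The functor $Y\mapsto Y_1\otimes T_m$ is an equivalence from the $a$-twisted sector of $V$ onto the $g$-twisted sector of $V^{\boxtimes m}$.*

*Proof.* The functor is exact. It is fully faithful, since $Y'^*\otimes Y$ is untwisted and Lemma 5 gives
$$
\operatorname{Hom}(Y_1\otimes T_m,Y'_1\otimes T_m)=\operatorname{Hom}(Y'^*\otimes Y,\mathbf 1)=\operatorname{Hom}(Y,Y').
$$
Fix $Y\ne0$. Every $g$-twisted representation is a quotient of a sum of objects $Z\otimes Y_1\otimes T_m$, where $Z$ is an external product of untwisted representations. By (1) each factor of $Z$ can be moved to the first position, so these objects lie in the image. Every $g$-twisted representation is therefore the cokernel of a morphism in the image, and so lies in the image itself. ∎

Call $V$ *good* if $L$ is algebraic and, for every automorphism $a$ of finite order (including $a=1$), all irreducible $a$-twisted representations are algebraic.

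**Proposition 8.** *If $V_1,\dots,V_n$ are good and $G$ permutes the factors of $V=V_1\boxtimes\dots\boxtimes V_n$, then the orbifold $V^G$ is fusion rational.*

*Proof.* An irreducible $g$-twisted representation is an external product over the cycles of $g$. By Lemma 7 each factor is $Y_1\otimes T_m$ with $Y$ irreducible. This is algebraic by Lemmas 3 and 6. Now apply Lemma 4. ∎

*Proof of Theorem 2.* For permutations only $a=1$ occurs, so the same argument proves sufficiency. Conversely, suppose the orbifold is fusion rational. Lemma 4 with $g=1$ shows that $V$ is fusion rational. For $g\neq1$, the external product of the twist fields of its cycles is irreducible, and hence algebraic. Some cycle has length $m\ge2$, so $L$ is algebraic by Lemma 6. ∎

**4. The triplet algebras and symplectic fermions.**

Let $\mathcal C=\operatorname{Rep}\mathcal W(p)$, and write $\simeq$ for isomorphism up to projective summands. We recall the following from [2, 3, 20, 21].

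The algebra $\mathcal W(p)$ is strongly finite. It is strongly generated by the Virasoro field and a triplet, on which $\operatorname{Aut}\mathcal W(p)=PSL_2(\mathbb C)$ acts by the adjoint representation. The irreducibles $X_s^\pm$, $1\le s\le p$, are self-dual, with $X_1^+=\mathbf 1$, and $X_p^\pm$ are projective. For $s,t<p$,
$$
X_s^\epsilon\otimes X_t^{\epsilon'}\simeq\bigoplus_{r}X_r^{\epsilon\epsilon'},\qquad r=|s-t|+1,\ |s-t|+3,\ \dots,\ \min(s+t-1,\,2p-s-t-1). \tag{5}
$$
In particular the irreducibles are algebraic.

The non-semisimple blocks are $\mathcal B_s=\{X_s^+,X_{p-s}^-\}$ for $1\le s<p$. Each is equivalent to the category of modules over the symmetric algebra
$$
A=\Lambda(\mathbb C^2)\rtimes\mathbb Z_2 .
$$
Put $\Pi=X_{p-1}^-$, so that $\mathcal B_1=\{\mathbf 1,\Pi\}$. The ground states of $\Pi$ form a doublet of weight one.

We need two standard facts about $A$. Its non-projective indecomposable modules have Loewy length at most two, and are either periodic or syzygies $\Omega^kS$, $k\in\mathbb Z$, of irreducibles. Moreover
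$$
E:=\operatorname{Ext}^*(\mathbf 1,\mathbf 1)=\mathbb C[x,y]^{\rm even},\qquad \operatorname{Ext}^*(\mathbf 1,\Pi)=\mathbb C[x,y]^{\rm odd}.
$$

**4a. The handle of the triplet algebra:**

**Proposition 9.** *For $\mathcal W(p)$, the handle $L$ is a direct sum of irreducible and projective representations.*

*Proof.* Identify $\mathcal C\boxtimes\mathcal C$ with the right exact endofunctors of $\mathcal C$, that is, with bimodules [22]. Fusion of the two factors becomes the exact functor
$$
\Phi(F)=\int_YF(Y)\otimes Y^*,
$$
which is right adjoint to $X\mapsto X\otimes-$. Both functors preserve projectives. Since the blocks are symmetric algebras, $R$ corresponds to the identity functor.

Thus $L$ is the sum of the objects $\Phi(\mathrm{pr}_{\mathcal B})$, where $\mathrm{pr}_{\mathcal B}$ is the projection onto a block. The semisimple blocks contribute projectives. Put $L^{(s)}=\Phi(\mathrm{pr}_{\mathcal B_s})$.

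*The vacuum block.* The object $L^{(1)}$ is filtered by products of two objects from $\{\mathbf 1,\Pi\}$. By (5), its non-projective part $M$ lies in $\mathcal B_1$. Adjunction identifies its Tate cohomology with the Tate–Hochschild cohomology of $A$:
$$
\widehat{\operatorname{Ext}}{}^i(\mathbf 1,M)=\widehat{HH}{}^i(A)=\widehat{\operatorname{Ext}}{}^i_A(\mathbb C,A_{\rm ad}).
$$
For the second equality we regard $A$ as a Hopf algebra, with $\mathbb C^2$ odd and $\mathbb Z_2=\langle K\rangle$ the parity.

In the adjoint action, $v\in\mathbb C^2$ acts as zero on $\Lambda(\mathbb C^2)$, and sends $\omega K$ to $2v\omega K$. So $A_{\rm ad}$ is the sum of a projective module and two copies of each irreducible. The groups above therefore have dimension $2(i+1)$ for $i\ge0$, and dimension $2$ for $i=-1$. By Tate duality, the values at $i=0$ and $i=-1$ say that $\mathbf 1$ occurs exactly twice in the socle of $M$ and twice in its top.

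The identity transformation gives a map $\mathbf 1\to L^{(1)}$, which is split by evaluation at $Y=\mathbf 1$. So $M=\mathbf 1\oplus M'$. Here $\mathbf 1$ occurs once in the top and once in the socle of $M'$, and $\dim\operatorname{Ext}^{2i}(\mathbf 1,M')$ is unbounded.

The indecomposables with this last property are $\Omega^{2k}\mathbf 1$ and $\Omega^{2k+1}\Pi$. Apart from $\mathbf 1$ itself, each has at least two copies of $\mathbf 1$ in its top or socle. Hence $M'$ has a summand $\mathbf 1$. Its complement has only $\Pi$ as a composition factor, and is therefore semisimple. The odd Ext groups now give
$$
L^{(1)}\simeq 2\cdot\mathbf 1\oplus2\,\Pi . \tag{6}
$$

*The other blocks.* Let $F:\mathcal B_1\to\mathcal B_s$ and $F':\mathcal B_s\to\mathcal B_1$ be the components of $X_s^+\otimes-$. They are exact and adjoint to each other. By (5), $FF'(S)\simeq S$ for both irreducibles $S\in\mathcal B_s$.

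The counit $FF'(S)\to S$ does not factor through a projective, because it is adjoint to the identity of the non-projective object $F'(S)$. It is therefore split surjective with projective kernel. By induction on length we obtain an exact sequence of exact functors
$$
0\to N\to FF'\to\mathrm{id}_{\mathcal B_s}\to0,
$$
in which $N$ takes projective values. The bimodule $N$ is then projective, since for irreducibles $S,S'$
$$
\operatorname{Ext}^1(N,\operatorname{Hom}_{\mathbb C}(S,S'))=\operatorname{Ext}^1(N(S),S')=0 .
$$
It is thus also injective, and the sequence splits.

It follows that $\mathrm{pr}_{\mathcal B_s}$ is a summand of $X_s^+\otimes\mathrm{pr}_{\mathcal B_1}(X_s^+\otimes-)$. Applying $\Phi$, we find that $L^{(s)}$ is a summand of $X_s^+\otimes L^{(1)}\otimes X_s^+$. The claim follows from (5) and (6). ∎

**4b. The twisted sectors of the triplet algebra:**

**Lemma 10.** *The group $PSL_2(\mathbb C)$ acts faithfully on $E$. If $a\neq1$ has finite order, every $a$-twisted representation of $\mathcal W(p)$ is projective.*

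*Proof.* The group is simple, so for the first claim it suffices to exclude the trivial action. Let $0\to\mathbf 1\to M\to\Pi\to0$ be a non-split extension. Its class is a linear form in $x,y$, and is determined up to a scalar by the annihilator of $\operatorname{Ext}^*(\mathbf 1,M)$ in $E$.

If the action on $E$ were trivial, every automorphism $a$ would therefore be implemented by a linear map $\varphi_a$ of $M$. As $\operatorname{End}M=\mathbb C$, this map is unique once it is required to fix the vacuum vector. So $a\mapsto\varphi_a$ is a group action.

The weight one space of $M$ is the doublet of $\Pi$. The zero modes of the triplet act irreducibly on it, and $\varphi_a$ conjugates them by the adjoint action. We would obtain an injective homomorphism $PSL_2\to PGL_2$ that lifts to $GL_2$. This is impossible, because a Klein four-group in $PGL_2$ does not lift to commuting matrices.

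The graded automorphism group of $E$ is $PSL_2\times\mathbb C^\times$, and a perfect group maps into the first factor. We may thus choose $x,y$ so that $a$ multiplies $e=x^2$ and $f=y^2$ by scalars different from one.

Now let $M$ be $a$-twisted. Applying (1) to a Yoneda extension gives $u\otimes M=a(u)\otimes M$ in $\operatorname{Ext}^*(M,M)$ for all $u\in E$. Hence $e\otimes M=f\otimes M=0$. Let $K_e,K_f$ be the cones of $e,f$ in the stable category. Then, up to projectives, $M$ is a summand of $K_e\otimes K_f\otimes M$.

For any $Z\in\mathcal C$, the $E$-module $\operatorname{Ext}^{>0}(\mathbf 1,Z\otimes K_e\otimes K_f)$ is finitely generated and killed by $e^2$ and $f^2$. It therefore vanishes in large degrees. So $K_e\otimes K_f$ is projective, and hence so is $M$. ∎

By (5), Proposition 9 and Lemma 10, **$\mathcal W(p)$ is good.**

**4c. Rational theories and symplectic fermions:**

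If $U$ is strongly rational, the unit of $\mathcal D(U,G)$ is projective, so this category is semisimple. Thus $U$ is good, and its orbifolds are strongly rational.

The algebra $\mathcal S_d$ is strongly finite, with automorphism group $Sp_{2d}(\mathbb C)/\{\pm1\}$ [23]. We have $\mathcal S_1=\mathcal W(2)$. Let $\Sigma$ be the group of sign changes of the $d$ pairs of fermions, so that $\mathcal S_d^\Sigma=\mathcal W(2)^{\boxtimes d}$.

An automorphism $a$ of finite order is conjugate into the diagonal torus, so we may assume that it commutes with $\Sigma$. By Proposition 8, the algebras
$$
\mathcal S_d^{\langle\Sigma,a\rangle}=(\mathcal W(2)^{\boxtimes d})^{\langle a\rangle},\qquad(\mathcal S_d\boxtimes\mathcal S_d)^{\Sigma\wr\mathbb Z_2}=(\mathcal W(2)^{\boxtimes2d})^{\mathbb Z_2}
$$
are fusion rational. By Lemma 4, the irreducible $a$-twisted representations of $\mathcal S_d$ and its twist field $T_2$ are algebraic. With Lemma 6, this shows that **$\mathcal S_d$ is good.**

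The vacuum block of $\mathcal S_d$ is the category of supermodules over the exterior algebra of the fermion zero modes [5, 16]. Its irreducibles are $\mathbf 1$ and an invertible object, which we again call $\Pi$. The algebra $\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$ is the even part of a polynomial ring in $2d$ variables, on which $\operatorname{Aut}\mathcal S_d$ acts faithfully.

**5. Iterated orbifolds.**

An orbifold can have automorphisms that do not come from the original algebra, so Theorem 1 needs a further argument. Call
$$
V=\mathcal W(p_1)\boxtimes\dots\boxtimes\mathcal W(p_n)\boxtimes\mathcal S_d\boxtimes U
$$
*standard* if $n,d\ge0$, all $p_i\ge3$ and $U$ is strongly rational, where $\mathcal S_0=\mathbb C$. The non-trivial factors other than $U$ will be called *logarithmic*.

**5a. Automorphisms of a standard algebra:**

*Every automorphism $g$ of $V$ permutes the logarithmic factors and preserves $U$.*

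Each logarithmic factor $B$ has no weight one states. Its weight two space $B_2$ is therefore a commutative algebra under $b_{(1)}b'$, with unit $\omega_B/2$, where $\omega_B$ is the conformal vector. This algebra is not a sum of two non-zero ideals. Indeed, the unit of such an ideal would be fixed by the connected group $\operatorname{Aut}B$, whose invariants in $B_2$ are the multiples of $\omega_B$.

We have $V_2=\bigoplus_BB_2\oplus U_2$, and products between different summands vanish. The operator $P_B=\frac12(\omega_B)_{(1)}$ projects $V_2$ onto $B_2$, and its kernel and image are ideals. The projector $gP_Bg^{-1}=\frac12(g\omega_B)_{(1)}$ preserves each summand of $V_2$. On each logarithmic summand $B'_2$ it must therefore be $0$ or $1$.

If it is $1$ on some $B'_2$, the same argument applied to $P_{B'}$ on $g(B_2)$ gives $g(B_2)=B'_2$. Hence $g\omega_B=\omega_{B'}$.

Otherwise $g\omega_B\in U$. Then all logarithmic factors lie in the commutant of $g(B)$, so $g(B)$ is a tensor factor of $U$. This would give a representation of $U$ on which $L_0$ is not diagonalisable, a contradiction.

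So $g$ permutes the vectors $\omega_B$. The claim follows, since $B$ is the kernel of $(\omega-\omega_B)_{(0)}$ and $U$ is the joint kernel of the operators $(\omega_B)_{(0)}$.

**5b. Automorphisms of its orbifolds:**

*If $V$ is standard, every orbifold of $V^G$ is an orbifold of a standard algebra.*

Let $N\subset G$ be the subgroup acting trivially on the logarithmic factors. Then $V^N$ is standard by 4c. Replacing $(V,G)$ by $(V^N,G/N)$, we may assume that $G$ acts faithfully on the product of the logarithmic factors.

By Lemma 10 and 4c, $G$ then acts faithfully on $\operatorname{Ext}^*_V(\mathbf 1,\mathbf 1)$. This algebra is the tensor product of those of the factors, and is an integral domain. Every irreducible representation $\rho$ of $G$ therefore occurs in it, and
$$
\operatorname{Ext}^*_{V^G}(\mathbf 1,\rho)=(\operatorname{Ext}^*_V(\mathbf 1,\mathbf 1)\otimes\rho)^G\neq0 .
$$
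Hence the subcategory $\operatorname{Rep}G\subset\operatorname{Rep}V^G$ lies in the vacuum block.

Now let $M$ be any irreducible in the vacuum block of $V^G$. It induces to a sum of $G$-conjugates of a single external product of objects $\mathbf 1$ and $\Pi$. Each $\Pi$ has quantum dimension $-1$. This is because the projective cover of the vacuum has quantum dimension zero and contains $\mathbf 1$ and $\Pi$ equally often. Furthermore, $\operatorname{FPdim}\Pi=p-1>1$ for the triplet factors, and $\operatorname{FPdim}\Pi=1$ for the single factor $\mathcal S_d$.

It follows that $\dim M=\operatorname{FPdim}M$ exactly when that external product is the vacuum, that is, when $M\in\operatorname{Rep}G$. This characterises $\operatorname{Rep}G$ intrinsically, so it is preserved by every automorphism $h$ of $V^G$.

The extension $V\supset V^G$ is the regular algebra of $\operatorname{Rep}G$. This is the unique connected commutative separable algebra of dimension $|G|$ in that category, and its automorphism group is $G$. Hence $h$ extends to $V$, in exactly $|G|$ ways. For a finite group $H\subset\operatorname{Aut}V^G$, the extensions form a finite group $\widetilde H$, and $(V^G)^H=V^{\widetilde H}$.

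**5c. Proof of Theorem 1:**

Consider the class of orbifolds of standard algebras. It contains every $\mathcal W(p)$, every $\mathcal S_d$ and every strongly rational algebra. It is closed under orbifolds by 5b.

It is also closed under tensor products. Indeed, $\mathcal S_d\boxtimes\mathcal S_{d'}$ is a $\mathbb Z_2$-orbifold of $\mathcal S_{d+d'}$ when $d,d'\geq1$, and the automorphisms of the two factors lift through $Sp_{2d}\times Sp_{2d'}\subset Sp_{2d+2d'}$.

By 5a, section 4 and Proposition 8, every member of this class is fusion rational. ∎

**6. An example and open questions.**

Consider the exchange orbifold of $\mathcal W(2)\boxtimes\mathcal W(2)$, at $c=-4$. In the notation of [1], the vacuum is $\mathcal V_0$, its projective cover is $\mathcal R_0$, and $\Pi=\mathcal V_1$.

Here $L^{(1)}$ has length eight, and $\operatorname{Hom}(\mathbf 1,L^{(1)})$ is the three-dimensional centre of $A$. By (6), its projective part is therefore $\mathcal R_0$. The two projective irreducibles each contribute a further $\mathcal R_0$, so
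$$
L=2\,\mathcal V_0\oplus2\,\mathcal V_1\oplus3\,\mathcal R_0 .
$$
Let $S,S'$ run through the six representations of [1]. By (3) and (4), the objects $S\boxtimes S'$, the objects $S_1\otimes T_2$ and the summands of $S_1\otimes R$ close under fusion. Their indecomposable summands as representations of the orbifold form the required finite set.

The product $T_2\otimes T_2$ contains, up to a simple current, the regular bimodule of $A$. This is indecomposable, and is neither irreducible nor projective. So the finite set is larger than the pattern of the triplet algebra would suggest.

The size of the Jordan blocks is also unbounded in the family of Theorem 1. On the projective cover of the vacuum of $\mathcal W(p)^{\boxtimes n}$, the nilpotent part of $L_0$ is a sum of $n$ commuting non-zero operators of square zero, one for each factor. It therefore has a Jordan block of size $n+1$, which persists in every orbifold.

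Lemma 4 shows further that $V$ is fusion rational whenever one of its orbifolds is. Simple current extensions of the theories in Theorem 1 are therefore fusion rational as well. We have not treated general conformal extensions, and for non-solvable groups the $C_2$-cofiniteness of the orbifold remains a hypothesis. We also do not know whether $L$ is algebraic in every fusion rational theory. By Theorem 2, this is equivalent to asking whether permutation orbifolds always preserve fusion rationality.
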